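\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\poi}{\mathsf{Poi}}
\newcommand{\reg}{\mathsf{Regret}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Poisson empirical Bayes estimation:\\ A short proof of the optimality of $g$-modeling by thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
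\maketitle

\begin{abstract}
In empirical Bayes (EB) estimation, a $g$-modeling method fits a prior to the data and uses the Bayes rule of the fitted prior. For the Poisson model and priors with bounded $p$th moment, $p>1$, Shen and Wu \cite{SW22} proved that every such method, once mildly regularized, has the optimal total regret $\tilde O(n^{\frac{3}{2p+1}})$ as soon as it estimates the mixture density at the optimal Hellinger rate. Their proof runs a recursion over finite differences of growing order and closes it with Poisson--Charlier polynomials.

We give a short, self-contained proof that uses neither device. The regret is essentially the squared norm of one derivative of a holomorphic function built from two posterior moment generating functions. This function is small on a segment because thinning the counts cannot increase the Hellinger distance, and the three-lines theorem then bounds its derivative. The resulting inequality is slightly stronger than the original: two remainder terms disappear, and for a fixed moment bound the regret improves by a factor of $\log n$.
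\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Empirical Bayes methods, which go back to Robbins \cite{Robbins56}, use many parallel observations to imitate a Bayes rule whose prior is unknown. In the Poisson model, the pairs $(\theta_i,Y_i)$, $1\le i\le n$, are independent copies of $(\theta,Y)$, where $\theta$ is drawn from a prior $G$ on $\R_+\equiv[0,\infty)$ and $Y\mid\theta\sim\poi(\theta)$. Only the counts $Y^n\equiv(Y_1,\dots,Y_n)$ are observed. Their common probability mass function (pmf) is
\[
f_G(y)\equiv\int\poi(y;\theta)\,G(\mathrm d\theta),\qquad \poi(y;\theta)\equiv\frac{e^{-\theta}\theta^y}{y!},\qquad y\in\Z_+ .
\]
Under squared error, an oracle who knows $G$ estimates $\theta_i$ by $\theta_G(Y_i)$, where
\[
\theta_G(y)\equiv\E_G[\theta\mid Y=y]=(y+1)\frac{f_G(y+1)}{f_G(y)} .
\]
The amount by which the risk of an estimator exceeds that of the oracle is its \emph{regret}.

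A \emph{$g$-modeling} method \cite{Efron14} replaces $G$ in this formula by a fitted prior $Q$, such as the nonparametric maximum likelihood estimator (NPMLE). The usual guarantee for such a fit is that $f_Q$ is close to $f_G$ in Hellinger distance, so one needs an inequality that converts Hellinger distance into regret. The conversion is most delicate for heavy-tailed priors, such as those in the moment class
\[
\calG_p(M_p)\equiv\{G:\E_G\,\theta^p\le M_p\},\qquad p>1 .
\]
Here the relevant counts range up to a level $y_0$ that is polynomial in $n$. To reach the optimal rate, the conversion may lose only a factor $y_0$, and not the factor $y_0^2$ suggested by the formula for $\theta_G$.

\subsection{Optimality of $g$-modeling via thinning}

The main theorem of Shen and Wu \cite[Theorem 4]{SW22} achieves this conversion. It shows that every Hellinger rate-optimal $g$-modeling method, after regularization, has total regret $\tilde O(n^{3/(2p+1)})$ over $\calG_p(1)$, which matches their minimax lower bound \cite[Theorem 3]{SW22}.

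This paper gives a simpler proof of that theorem (see Theorem \ref{thm:main} for the statement). The proof is organized around the posterior moment generating function
\begin{equation}\label{eq:psi}
\psi_G(y;s)\equiv\E_G\big[e^{s(\theta-y)}\mid Y=y\big]
\end{equation}
and three observations about it.
\begin{itemize}
\item The derivative of $\psi_G-\psi_Q$ at $s=0$ is the difference $\theta_G-\theta_Q$ of the two Bayes rules.
\item For $0\le s<1$, the product $f_G\psi_G$ equals, up to a factor free of $G$, the pmf of $Y$ after each of its units is deleted with probability $s$. Deletion cannot increase the Hellinger distance, so $\psi_G-\psi_Q$ is small on a segment that starts at $0$.
\item For $y\le y_0$, both functions are holomorphic and of moderate size on a disc of radius about $y_0^{-1/2}$. A function that is moderate on a disc and small along a radius has a small derivative at the center. The inverse square of the radius is the required factor $y_0$.
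\end{itemize}

\subsection{Notation}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, and $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. In particular, $C$ never depends on $p$. The symbol $\tilde O$ suppresses powers of $\log n$, and $\|\cdot\|$ is the Euclidean norm. For pmfs $f,g$ on $\Z_+$, the squared Hellinger distance is $H^2(f,g)\equiv\sum_y(\sqrt{f(y)}-\sqrt{g(y)})^2$. All priors are probability measures on $\R_+$.

\subsection{Organization}

Section \ref{sec:regret} states the regret bound and compares it with earlier work. Section \ref{sec:conclusion} comments on its scope. Section \ref{sec:proofs} contains the entire proof.

\section{Regret bound}\label{sec:regret}

\subsection{Preliminary}

If $G$ has a finite mean, the oracle has finite risk, at most $\E_G(Y-\theta)^2=\E_G\,\theta$. Since $\E_G[\theta_n\mid Y^n]=\theta_G(Y_n)$, the \emph{individual regret} \cite{PW21} of an estimator $\hat\theta_n=\hat\theta_n(Y^n)$ over a class $\calG$ of such priors is
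\begin{equation}\label{eq:regret}
\reg_n(\hat\theta_n;\calG)\equiv\sup_{G\in\calG}\Big\{\E_G(\hat\theta_n-\theta_n)^2-\E_G(\theta_G(Y_n)-\theta_n)^2\Big\}
=\sup_{G\in\calG}\E_G\big(\hat\theta_n-\theta_G(Y_n)\big)^2 .
\end{equation}
We study the same estimator as \cite{SW22}. For $\rho>0$, the regularized Bayes rule of a prior $Q$ is
\begin{equation}\label{eq:regularized}
\theta_Q(y;\rho)\equiv(y+1)\Big(\frac{f_Q(y+1)-f_Q(y)}{f_Q(y)\vee\rho}+1\Big).
\end{equation}
It agrees with $\theta_Q(y)$ whenever $f_Q(y)\ge\rho$. Given a prior $Q$ fitted to $Y^{n-1}$, put $\hat\theta^{\mathsf g}_n\equiv\theta_Q(Y_n;\rho)$. If every coordinate is estimated in this leave-one-out manner, the total regret is $n$ times the individual regret.

\subsection{Positive results on $g$-modeling}

The following theorem is proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\rho>0$ and $L\equiv1\vee\log(1/\rho)$. For all priors $G,Q$ and all integers $y_0\ge1$,
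\begin{equation}\label{eq:main}
\begin{aligned}
&\E_G\big(\theta_Q(Y;\rho)-\theta_G(Y)\big)^2\\
&\qquad\le K\Big[L^2\,\E_G\big[\theta\indc{\theta>y_0}\big]+L^3(y_0+L)\,H^2(f_G,f_Q)+L^2y_0\,(y_0\rho\wedge1)\Big].
\end{aligned}
\end{equation}
Furthermore, let $p>1$, $M_p>0$, $n\ge3$ and $m\equiv(nM_p)^{1/(2p+1)}\vee1$. Suppose that $Q$ is fitted to $Y^{n-1}$ and that, for some $c_1>0$ and $\kappa\ge0$,
\begin{equation}\label{eq:assumption}
\sup_{G\in\calG_p(M_p)}\E_G H^2(f_G,f_Q)\le c_1\frac mn(\log n)^\kappa .
\end{equation}
If $\rho=c_2n^{-b}$ with $c_2>0$ and $b\ge2$, then for some $C=C(c_1,c_2,b)$,
\begin{equation}\label{eq:rate}
\reg_n\big(\hat\theta_n^{\mathsf g};\calG_p(M_p)\big)\le C\,\frac{m^3}{n}(\log n)^{\kappa+3}\Big(1+\frac{\log n}{m^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}[Recovering the theorem of Shen and Wu]
For $G\in\calG_p(M_p)$, the first assertion of \cite[Theorem 4]{SW22} bounds the left side of \eqref{eq:main} by a constant multiple of
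\begin{equation}\label{eq:SW}
\inf_{y_0\ge1}\Big[\log^4\tfrac1\rho\,\Big(M_py_0^{-(p-1)}+y_0H^2(f_G,f_Q)\Big)+M_p^{1/p}e^{-c_0y_0}+y_0\rho^{10}+y_0^2\rho\log^2\tfrac1\rho\Big],
\end{equation}
where $c_0>0$ is absolute. For $\rho\le1/e$ this follows from \eqref{eq:main}, because
\begin{equation}\label{eq:moment}
\E_G[\theta\indc{\theta>y_0}]\le M_py_0^{-(p-1)}
\end{equation}
and $y_0+L\le2y_0L$. The terms $M_p^{1/p}e^{-c_0y_0}$ and $y_0\rho^{10}$ are not needed. Next,
\[
\frac mn=n^{-\frac{2p}{2p+1}}M_p^{\frac1{2p+1}}\vee n^{-1},\qquad
\frac{m^3}n=n^{-\frac{2(p-1)}{2p+1}}M_p^{\frac3{2p+1}}\vee n^{-1}.
\]
Their second assertion is that, under \eqref{eq:assumption} and with $b=10$, the regret is at most $C\frac{m^3}{n}(\log n)^{\kappa+4}$. This follows from \eqref{eq:rate} since $m\ge1$. When $m^2\ge\log n$, as happens for fixed $p,M_p$ and large $n$, the exponent improves to $\kappa+3$.
\end{remark}

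\begin{remark}[The range of $\rho$]
The bound \eqref{eq:SW} is stated in \cite{SW22} for every $\rho>0$, although its proof there (Lemma 13 and Proposition 14) assumes $\rho\le1/e$. Theorem \ref{thm:main} yields it for all $\rho$ outside any fixed neighborhood of $1$, with a constant depending on that neighborhood. At $\rho=1$ it fails. Indeed, for $G=\delta_\lambda$, $Q=\delta_0$, $M_p=\lambda^p$ and large $\lambda$, the left side of \eqref{eq:main} equals $\lambda+1+(2\lambda-1)e^{-\lambda}$, while \eqref{eq:SW} is $O(\log\lambda)$. This is why $L$ is truncated at $1$.
\end{remark}

The earlier arguments closest to ours are the following.
\begin{itemize}
\item (Poisson model) For light-tailed priors, Jana, Polyanskiy and Wu \cite{JPW22} pass from Hellinger distance to regret by a direct truncation. That argument is too lossy for the moment class. The proof in \cite[Section 6.2]{SW22} instead introduces weighted norms $A_k$ of the $k$th differences of $f_G-f_Q$. It bounds their growth with Poisson--Charlier polynomials (or with generating functions, in Appendix C there), derives a three-term recursive inequality by summation by parts, and follows the recursion up to order $\log(1/\rho)$. A further decomposition reduces the regret to $A_1$.

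\item (Gaussian model) The recursion originates with Jiang and Zhang \cite{JZ09}. For Gaussian mixtures whose priors have compact support or exponential tails, Chen and Wu \cite{CW26} replace it by polynomial approximation and weighted Bernstein inequalities, and obtain sharper bounds without regularization. They note that the Poisson moment class still requires an argument of the Jiang--Zhang type. We share their viewpoint that the task is to bound a derivative by the function itself, but we need no polynomial approximation and no weighted inequality.
\end{itemize}

In our proof, Lemmas \ref{lem:thinning} and \ref{lem:endpoint} and Proposition \ref{prop:key} replace both the analysis of the sequence $A_k$ and the reduction to $A_1$. We differentiate in $s$ and take no differences in $y$. The weight $f_G(y)$ therefore stays fixed, and its variation in $y$ never has to be estimated.

The separate ingredients have precedents. Atar and Weissman \cite{AW12} showed that the derivative of relative entropy along the Poisson scaling path is the excess loss of a mismatched Bayes rule. Lee and Ma \cite{LM26} use the Gaussian analogue of this path, and the monotonicity of the Hellinger distance along it, to compare divergences. Integrating such an identity controls the excess loss on average over the path, whereas we need it at the endpoint. Hadamard's theorems were applied to deletion channels in population recovery by Moitra and Saks \cite{MS13} and by Polyanskiy, Suresh and Wu \cite{PSW17}. Lemma \ref{lem:endpoint} is an estimate of classical type, an analytic counterpart of Markov's inequality for polynomials. Finally, the truncation at $y_0$ comes from \cite{SW22}, and Lemma \ref{lem:pointwise} is a variant of \cite[Lemma 13]{SW22}, whose Gaussian predecessor is \cite[Lemma A.1]{JZ09}. We reprove it from Lemma \ref{lem:thinning} with the same use of Jensen's inequality.

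\subsection{Contrast with $f$-modeling}

The fact that $f_Q$ is a Poisson mixture enters our proof through Lemma \ref{lem:thinning}. Shen and Wu \cite[Theorem 7]{SW22} show, with a natural hybrid of the NPMLE and the Robbins estimator, that Hellinger accuracy alone is not enough. An artificial example makes the same point quickly.

Let $\hat f$ be any pmf-valued estimator. Write $f^\circ$ for the pmf $f$ with its mass at $n$ moved to $n+1$, and put $\tilde f\equiv(1-\frac1n)\hat f^\circ+\frac1n\nu$ for a strictly positive pmf $\nu$. For $G\in\calG_p(1)$ we have $f_G(n)\le\E_GY/n\le1/n$. Since $H^2$ is at most the $\ell_1$ distance and obeys the data processing inequality,
\[
H(\tilde f,f_G)\le H(\tilde f,\hat f^\circ)+H(\hat f^\circ,f_G^\circ)+H(f_G^\circ,f_G)\le H(\hat f,f_G)+3/\sqrt n .
\]
Yet the plug-in rule $(y+1)\tilde f(y+1)/\tilde f(y)$ is at least $\nu(n+1)/\nu(n)$ at $y=n$, a point of positive probability under $G=\delta_1$. A suitable $\nu$ thus makes the regret arbitrarily large.

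\section{Concluding remarks}\label{sec:conclusion}

We have derived the regret bound for general $g$-modeling from data processing and the three-lines theorem. The minimax lower bounds of \cite{SW22}, and their analyses specific to the NPMLE and the Robbins estimator, are separate results that we do not revisit.

We do not claim that the power of $L$ in \eqref{eq:main} is optimal. The factor $T^2$ in Lemma \ref{lem:endpoint} cannot be lowered, as $\Phi(u)=\delta\cos(T\sqrt u)$ shows. It arises because data processing gives information only on the side $s\ge0$. It would be interesting to know whether the other side can be controlled as simply.

\section{Proofs for Section \ref{sec:regret}}\label{sec:proofs}

Besides Cauchy's estimate, the only result we quote is Hadamard's three-lines theorem \cite[Theorem 12.8]{Rudin87}. It states that if $\varphi$ is bounded and continuous on the strip $0\le\Im z\le1$ and holomorphic inside it, with $|\varphi|\le B_0$ on $\Im z=0$ and $|\varphi|\le B_1$ on $\Im z=1$, then $|\varphi(z)|\le B_0^{1-\Im z}B_1^{\Im z}$ throughout the strip.

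\subsection{A thinning identity}

Whenever $f_G(y)>0$, the function $\psi_G(y;\cdot)$ in \eqref{eq:psi} is holomorphic on $\Re s<1$, because $\theta^ye^{-(1-s)\theta}$ is bounded in $\theta$, locally uniformly in $s$. For real $s<1$, let $G_s$ be the law of $(1-s)\theta$ when $\theta\sim G$, and let $\gamma(s)\equiv e^{-s}/(1-s)$.

\begin{lemma}\label{lem:thinning}
Let $G,Q$ be priors. If $s\in[-\frac12,\frac12]$ and $f_G(y)>0$, then $\gamma(s)\le e^{s^2}$ and
\begin{equation}\label{eq:identity}
f_G(y)\,\psi_G(y;s)=\gamma(s)^yf_{G_s}(y)\le e^{s^2y}.
\end{equation}
If $s\in[0,1)$, then
\begin{equation}\label{eq:dpi}
H(f_{G_s},f_{Q_s})\le H(f_G,f_Q).
\end{equation}
\end{lemma}

\begin{proof}
For $|s|\le\frac12$ we have $\log\gamma(s)=\sum_{k\ge2}s^k/k\le s^2$. Integrating
\[
e^{s(\theta-y)}\poi(y;\theta)=\gamma(s)^y\,\poi\big(y;(1-s)\theta\big)
\]
against $G$ and using $f_{G_s}(y)\le1$ gives \eqref{eq:identity}.

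Deleting each unit of a $\poi(\theta)$ count independently with probability $s$ leaves a $\poi((1-s)\theta)$ count. Hence one Markov kernel $P$ sends $f_G$ to $f_{G_s}$ and $f_Q$ to $f_{Q_s}$, and \eqref{eq:dpi} is the data processing inequality. Explicitly, Cauchy--Schwarz gives $\sum_xP(y|x)\sqrt{f_G(x)f_Q(x)}\le\sqrt{f_{G_s}(y)f_{Q_s}(y)}$. Now sum over $y$ and use $H^2(f,g)=2-2\sum\sqrt{fg}$.
\end{proof}

\subsection{Bounding a derivative at an endpoint}

\begin{lemma}\label{lem:endpoint}
Let $\delta>0$ and $T\ge1$. Let $\Phi$ be a holomorphic map from the open unit disc to $\mathbb C^d$, with $\|\Phi\|\le\delta e^T$ on the disc and $\|\Phi\|\le\delta$ on $[0,1)$. Then $\|\Phi'(0)\|\le3e\,\delta T^2$.
\end{lemma}

\begin{proof}
By taking the inner product with a unit vector, we may assume $d=1$. On the strip $|\Im z|\le1$ we have $|\sin z|^2\le\cosh^21<3$. So $\varphi(z)\equiv\Phi(\frac13\sin^2z)$ is holomorphic and bounded by $\delta e^T$ on this strip, and it is bounded by $\delta$ on the real line. The three-lines theorem, applied to each half of the strip, gives $|\varphi(z)|\le\delta e^{T|\Im z|}$. In particular $|\varphi|\le e\delta$ on the circle $|z|=1/T$. By Cauchy's estimate, the coefficient of $z^2$ in $\varphi$, which is $\Phi'(0)/3$, has modulus at most $e\delta T^2$.
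\end{proof}

\subsection{Comparing two Bayes rules}

The next result is the main step.

\begin{proposition}\label{prop:key}
Let $G,Q$ be priors, $\epsilon\equiv H(f_G,f_Q)$, $L\ge1$ and $N\ge4L$. If $f_G\wedge f_Q\ge e^{-L}$ on a set $S\subset\Z_+\cap[0,N]$, then
\[
\sum_{y\in S}f_G(y)\big(\theta_G(y)-\theta_Q(y)\big)^2\lesssim NL^3\big(\epsilon^2+e^{-2L}\big).
\]
\end{proposition}

\begin{proof}
Let $a\equiv\sqrt{L/N}\le\frac12$. For complex $|u|<1$, define $\Phi(u)\in\mathbb C^S$ by
\[
\Phi_y(u)\equiv e^{-2Lu}\sqrt{f_G(y)}\,\big(\psi_G(y;au)-\psi_Q(y;au)\big),\qquad y\in S .
\]
Since $\psi_G(y;0)=\psi_Q(y;0)=1$, we have $\Phi_y'(0)=a\sqrt{f_G(y)}\,(\theta_G(y)-\theta_Q(y))$. The sum to be bounded therefore equals $\frac NL\|\Phi'(0)\|^2$.

\emph{Bound on the disc.} For $y\in S$, \eqref{eq:identity} gives $\psi_G(y;\pm a)\le e^{a^2N}e^L=e^{2L}$, and likewise for $Q$. Jensen's inequality for the concave function $x\mapsto x^{|\Re u|}$ then yields
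\begin{equation}\label{eq:jensen}
|\psi_G(y;au)|\vee|\psi_Q(y;au)|\le e^{2L|\Re u|},\qquad |u|<1 .
\end{equation}
As $\sum_yf_G(y)=1$, it follows that $\|\Phi(u)\|\le2e^{4L}$.

\emph{Bound on the segment.} Let $u\in[0,1)$, $s\equiv au$ and $y\in S$. Omitting the arguments $y$ and $s$,
\begin{align*}
\sqrt{f_G}\,|\psi_G-\psi_Q|
&=\big(\sqrt{\psi_G}+\sqrt{\psi_Q}\big)\,\Big|\big(\sqrt{f_G\psi_G}-\sqrt{f_Q\psi_Q}\big)+\sqrt{\psi_Q}\big(\sqrt{f_Q}-\sqrt{f_G}\big)\Big|\\
&\le2e^{2Lu}\Big(\big|\sqrt{f_{G_s}}-\sqrt{f_{Q_s}}\big|+\big|\sqrt{f_G}-\sqrt{f_Q}\big|\Big).
\end{align*}
The inequality uses \eqref{eq:jensen}, the identity in \eqref{eq:identity}, and $\gamma(s)^y\le e^{s^2N}=e^{Lu^2}\le e^{2Lu}$. Taking norms over $y\in S$ and applying \eqref{eq:dpi}, we get $\|\Phi(u)\|\le4\epsilon$.

Lemma \ref{lem:endpoint} with $\delta=4(\epsilon+e^{-L})$ and $T=5L$ now gives $\|\Phi'(0)\|\lesssim L^2(\epsilon+e^{-L})$, as required.
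\end{proof}

\subsection{Completing the proof}

For the counts not covered by Proposition \ref{prop:key}, a pointwise bound is enough.

\begin{lemma}\label{lem:pointwise}
Let $\rho>0$ and $L\equiv1\vee\log(1/\rho)$. For every prior $Q$ and every $y\in\Z_+$,
\[
|\theta_Q(y;\rho)-y|\le6\sqrt{L(y+L)} .
\]
\end{lemma}

\begin{proof}
If $f_Q(y)=0$, then $Q=\delta_0$ and $\theta_Q(y;\rho)=y+1$. Otherwise let $w\equiv f_Q(y)/(f_Q(y)\vee\rho)\in(0,1]$, so that $f_Q(y)\ge we^{-L}$ and, by \eqref{eq:regularized},
\[
\theta_Q(y;\rho)-y=(1-w)+w\,(\theta_Q(y)-y).
\]
For $0<s\le\frac12$, Jensen's inequality and \eqref{eq:identity} give $e^{\pm s(\theta_Q(y)-y)}\le\psi_Q(y;\pm s)\le e^{s^2y+L}/w$. Taking logarithms and using $w\log(1/w)\le1\le L$, we obtain $|\theta_Q(y;\rho)-y|\le1+sy+2L/s$. Choose $s=\frac12\sqrt{L/(y+L)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\E,\Prob$ for $\E_G,\Prob_G$, and set
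\[
\epsilon\equiv H(f_G,f_Q),\qquad N\equiv4(y_0+L),\qquad S\equiv\{y\in\Z_+:\ y\le N,\ f_G(y)\wedge f_Q(y)\ge\rho\}.
\]
Note that $e^{-L}\le\rho\wedge1$. Split the left side of \eqref{eq:main} as $(I)+(II)$, according to whether $Y\in S$ or $Y\notin S$. On $S$ the regularization is inactive, so Proposition \ref{prop:key} and $L^2e^{-L}\le1$ give
\begin{equation}\label{eq:I}
(I)\lesssim NL^3\epsilon^2+NLe^{-L}.
\end{equation}

For $(II)$, Jensen's inequality conditionally on $Y$ gives $(II)\le\E[(\theta_Q(Y;\rho)-\theta)^2\indc{Y\notin S}]$. By Lemma \ref{lem:pointwise} and $L|Y-\theta|\le L^2+(Y-\theta)^2$,
\[
(\theta_Q(Y;\rho)-\theta)^2\lesssim(Y-\theta)^2+L(\theta+L).
\]
Given $\theta$, the right side has mean $\theta+L(\theta+L)$, which is at most $3L^2\theta$ if $\theta>y_0$. With $A\equiv\{\theta\le y_0,\ Y\notin S\}$, we therefore have
\[
(II)\lesssim L^2\,\E[\theta\indc{\theta>y_0}]+NL\,\Prob(A)+\E[(Y-\theta)^2\mathbf 1_A].
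\]
To bound the last term, let $a\equiv\sqrt{L/N}\le\frac12$. For $\theta\le y_0$,
\[
\E[e^{\pm a(Y-\theta)}\mid\theta]=\exp\big(\theta(e^{\pm a}-1\mp a)\big)\le e^{\theta a^2}\le e^L.
\]
Every $x\ge0$ satisfies $x^2\le8L^2+2((x-2L)\vee0)^2\le8L^2+4e^{x-2L}$. Taking $x=a|Y-\theta|$ shows that $a^2\,\E[(Y-\theta)^2\mathbf 1_A]\le8L^2\,\Prob(A)+8e^{-L}$. Hence
\begin{equation}\label{eq:II}
(II)\lesssim L^2\,\E[\theta\indc{\theta>y_0}]+NL\big(\Prob(A)+e^{-L}\big).
\end{equation}

It remains to bound $\Prob(A)=\sum_{y\notin S}q(y)$, where $q(y)\equiv\Prob(Y=y,\ \theta\le y_0)\le f_G(y)$. For $y\ge2y_0$ we have
\begin{equation}\label{eq:geometric}
q(y+1)\le\frac{y_0}{y+1}\,q(y)\le\frac12\,q(y).
\end{equation}
We separate the terms into two groups.
\begin{itemize}
\item \emph{Terms with $q(y)\le4\rho$.} Those with $y<2y_0$ sum to at most $8y_0\rho$. By \eqref{eq:geometric}, the others sum to at most $8\rho$.
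\item \emph{Terms with $q(y)>4\rho$.} Here $y\le N$, since for $y>N$ the bound \eqref{eq:geometric} gives $q(y)\le2^{-4L}\le\rho$. Also $f_G(y)>4\rho$, so $y\notin S$ forces $f_Q(y)<\rho<f_G(y)/4$. Thus $q(y)\le f_G(y)\le4(\sqrt{f_G(y)}-\sqrt{f_Q(y)})^2$, and these terms sum to at most $4\epsilon^2$.
\end{itemize}
Since $\Prob(A)\le1$, we conclude that $\Prob(A)\le4\epsilon^2+16(y_0\rho\wedge1)$. Together with \eqref{eq:I}, \eqref{eq:II} and $e^{-L}\le y_0\rho\wedge1$, this gives
\[
(I)+(II)\lesssim L^2\,\E[\theta\indc{\theta>y_0}]+NL^3\epsilon^2+NL\,(y_0\rho\wedge1).
\]
As $N=4(y_0+L)\le8y_0L$, the bound \eqref{eq:main} follows.

Finally, we deduce \eqref{eq:rate}. Fix $G\in\calG_p(M_p)$ and take $y_0\equiv\lceil m^2\rceil\le2m^2$. By \eqref{eq:moment}, $M_p\le m^{2p+1}/n$ and $\rho\le c_2n^{-2}$,
\[
\E[\theta\indc{\theta>y_0}]\le\frac{m^3}{n},\qquad
y_0(y_0\rho\wedge1)\le y_0\sqrt{y_0\rho}\le3\sqrt{c_2}\,\frac{m^3}{n}.
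\]
Because $Q$ is independent of $Y_n$, we may apply \eqref{eq:main} conditionally on $Y^{n-1}$ and then average using \eqref{eq:assumption}. By \eqref{eq:regret},
\[
\reg_n\big(\hat\theta_n^{\mathsf g};\calG_p(M_p)\big)\lesssim(1+\sqrt{c_2})\,L^2\,\frac{m^3}{n}+c_1L^3(m^2+L)\,\frac mn(\log n)^\kappa .
\]
Since $\log n\ge1$ and $L\le(b+|\log c_2|)\log n$, this is \eqref{eq:rate}.
\end{proof}

\end{document}
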